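\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\s}{\sigma}
\newcommand{\vphi}{\varphi}
\newcommand{\Sig}{\Sigma_T}
\newcommand{\Wloc}{\mathcal{W}_{\mathrm{loc}}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\gltwo}{\mathrm{GL}_2(\R)}
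\newcommand{\glr}{\mathrm{GL}_d(\R)}

\begin{document}

\title[Equilibrium states of irreducible $\gltwo$-cocycles]{A short proof of uniqueness of equilibrium states for irreducible $\gltwo$-cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Butler and Park proved that the norm potential of an irreducible $\gltwo$-cocycle with H\"older canonical holonomies has a unique equilibrium state. We give an elementary proof in two steps. A cocycle that is not quasi-multiplicative has an invariant line bundle, which is given by an explicit formula. For a quasi-multiplicative cocycle, a counting argument bounds all equilibrium states from below by the same weights, so no two of them are mutually singular. The cocycle and its holonomies need only be continuous.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns equilibrium states of matrix cocycles over a transitive subshift of finite type $(\Sig,\s)$. For a continuous map $\A\colon\Sig\to\glr$, write $\A^n(x):=\A(\s^{n-1}x)\cdots\A(x)$. The sequence $\Phi_\A:=\{\log\|\A^n\|\}_{n\in\N}$, formed with the Euclidean operator norm, is the \emph{norm potential} of $\A$. Its \emph{equilibrium states} are the maximizers of
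\[
h_\mu(\s)+\lambda_+(\A,\mu),\qquad\text{where }\lambda_+(\A,\mu):=\lim_{n\to\infty}\frac1n\int\log\|\A^n\|\,d\mu,
\]
over the set $\M(\s)$ of invariant probability measures.

Butler and Park \cite{BP} work over a mixing subshift with H\"older $\gltwo$-cocycles whose \emph{canonical holonomies}
\begin{equation}\label{eq:canonical}
H^s_{x,y}:=\lim_{n\to\infty}\A^n(y)^{-1}\A^n(x),\qquad H^u_{x,y}:=\lim_{n\to-\infty}\A^n(y)^{-1}\A^n(x)
\end{equation}
exist along stable and unstable sets, respectively, and are H\"older continuous. Locally constant cocycles and fiber-bunched cocycles are examples. We allow any continuous cocycle equipped with continuous holonomies, canonical or not; see Definition \ref{defn:hol}.

\begin{defn}
A $\gltwo$-cocycle $\A$ with holonomies $H^{s/u}$ is \emph{irreducible} if no continuous line bundle $L\colon\Sig\to\RP$ is invariant under $\A$, $H^s$ and $H^u$.
\end{defn}

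Our aim is a short proof of the following statement, which contains the main result \cite[Theorem A]{BP}.

\begin{thmx}\label{thm:A}
Let $\A\colon\Sig\to\gltwo$ be a continuous cocycle with holonomies. If $\A$ is irreducible, then $\Phi_\A$ has exactly one equilibrium state.
\end{thmx}

\begin{rem}\label{rem:cont}
Continuity of the holonomies means continuity in the pair $(x,y)$. This is part of the notion of holonomy in \cite[Definition 2.1]{BP}, and it is used there. The H\"older hypothesis of \cite{BP} is displayed as the estimate $\|H^{s/u}_{x,y}-\id\|\le C\,d(x,y)^\beta$, and continuity in the pair is treated as a consequence. Section \ref{sec:example} shows that it has to be understood as part of the hypothesis: with the estimate alone, the theorem would be false.
\end{rem}

The proof in \cite{BP} splits irreducible cocycles into three classes, using a theorem of Kalinin and Sadovskaya \cite{KS} on invariant conformal structures. One class is handled by adapting Park's theorem on typical cocycles \cite{Park} and applying Feng's uniqueness theorem \cite[Theorem 5.5]{Feng11}. The other two are reduced to Bowen's theorem \cite{Bowen}, one of them through an analysis of triangular cocycles. For fiber-bunched cocycles, \cite[Subsection 5.4]{BP} gives a shorter route, which combines the spannability theorem of Bochi and Garibaldi \cite[Theorem 3.7]{BG} with Feng's theorem.

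We use none of these results and distinguish no cases. Besides textbook ergodic theory, we quote only the subadditive variational principle, which holds for every continuous cocycle. Let $\LL$ be the set of nonempty admissible words and $\LL(n)$ the set of those of length $n$. For $I\in\LL(n)$ put
\[
\vphi(I):=\max_{x\in[I]}\|\A^n(x)\|.
\]

\begin{defn}
The cocycle $\A$ is \emph{quasi-multiplicative} if there are $c>0$ and $k\in\N$ such that any $I,J\in\LL$ can be joined by some $K\in\LL$ with
\begin{equation}\label{eq:qm}
|K|\le k,\qquad IKJ\in\LL,\qquad \vphi(IKJ)\ge c\,\vphi(I)\vphi(J).
\end{equation}
\end{defn}

Theorem \ref{thm:A} follows in a few lines from the next two statements.

\begin{thmx}\label{thm:B}
Every irreducible continuous $\gltwo$-cocycle with holonomies is quasi-multiplicative.
\end{thmx}

The closest earlier work is that of Bochi and Garibaldi. Our Lemma \ref{lem:key} is their spannability property in dimension two, and the compactness step after it corresponds to \cite[Proposition 3.9]{BG}. They span a family of subspaces by the holonomy images of a vector, and then prove that this family has constant dimension and is a regular invariant bundle. Here the bundle is given by two formulas at once, one visibly $H^u$-invariant and the other visibly $H^s$-invariant. Extending a line bundle from a dense set by brackets is an idea from \cite[Lemma 4.1]{BP}, where the set consists of the homoclinic points of a fixed point. The final norm estimate follows \cite[Subsection 5.4]{BP}. The locally constant case over a full shift is due to Feng \cite[Proposition 2.8]{Feng09}.

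\begin{thmx}\label{thm:C}
Let $\A\colon\Sig\to\glr$ be continuous and quasi-multiplicative. There is $\delta>0$ such that every equilibrium state $\mu$ of $\Phi_\A$ satisfies
\[
\mu([I])\ge\delta\,\frac{\vphi(I)}{\sum_{J\in\LL(m)}\vphi(J)}\qquad\text{for all }m\in\N\text{ and }I\in\LL(m).
\]
\end{thmx}

This is the lower half of the known Gibbs property \cite{Feng11,FK}; our contribution is the proof. The usual argument goes back to Bowen. It estimates the partition sums, constructs a Gibbs measure, shows that this measure is ergodic, and then excludes all other equilibrium states. We prove the lower bound for all equilibrium states directly, which makes those steps unnecessary. Both ingredients are classical. Equilibrium states are tangent to the pressure \cite[Chapter 9]{Walters}, and a word that can be inserted anywhere occurs with positive frequency, as in \cite{Bowen} or in Kesten's pattern theorem \cite{Kesten}. For additive potentials, Pavlov \cite{Pavlov} has a different counting proof of uniqueness that also avoids Gibbs measures.

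Section \ref{sec:prelim} fixes the notation. Theorems \ref{thm:B}, \ref{thm:C} and \ref{thm:A} are proved in Sections \ref{sec:B}, \ref{sec:C} and \ref{sec:A}. Section \ref{sec:example} justifies Remark \ref{rem:cont} and plays no part in the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symbolic dynamics}
Let $T$ be a $q\times q$ matrix of zeros and ones whose directed graph is strongly connected. The space $\Sig\subset\{1,\dots,q\}^\Z$ consists of the bi-infinite paths in this graph, and $\s$ is the left shift. For a fixed $\theta\in(0,1)$, the metric is $d(x,y):=\theta^{\inf\{|i|\,:\,x_i\ne y_i\}}$. A word $I\in\LL(n)$ defines the cylinder $[I]:=\{x: x_0\cdots x_{n-1}=I\}$. The local stable and unstable sets are
\[
\Wloc^s(x):=\{y: y_i=x_i\text{ for }i\ge0\},\qquad \Wloc^u(x):=\{y: y_i=x_i\text{ for }i\le0\}.
\]
When $x_0=y_0$, the \emph{bracket} $[x,y]$ is the only point of $\Wloc^u(x)\cap\Wloc^s(y)$. It depends continuously on $(x,y)$.

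\subsection{Holonomies}
\begin{defn}\label{defn:hol}
\emph{Holonomies} for $\A$ are invertible matrices $H^*_{x,y}$, given for $*\in\{s,u\}$ and $y\in\Wloc^*(x)$, that depend continuously on $(x,y)$, satisfy $H^*_{x,x}=\id$ and $H^*_{y,z}H^*_{x,y}=H^*_{x,z}$, and obey, for all $n\in\N$,
\begin{align}
\A^n(y)\,H^s_{x,y}&=H^s_{\s^nx,\s^ny}\,\A^n(x),\label{eq:s}\\
H^u_{x,y}\,\A^n(\s^{-n}x)&=\A^n(\s^{-n}y)\,H^u_{\s^{-n}x,\s^{-n}y}.\label{eq:u}
\end{align}
\end{defn}

With the convention $\A^{-n}(x):=\A^n(\s^{-n}x)^{-1}$, these identities are immediate for the limits \eqref{eq:canonical}. By compactness, the norms of all holonomies are bounded by a constant $\Gamma$.

A line bundle $L$ is invariant under $\A$ if $\A(x)L(x)=L(\s x)$ for all $x$, and under $H^*$ if $H^*_{x,y}L(x)=L(y)$ for all $y\in\Wloc^*(x)$. Holonomies extend to global stable and unstable sets through \eqref{eq:s} and \eqref{eq:u}, and a bundle invariant under $\A$ and $H^{s/u}$ is also invariant under these extensions.

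\subsection{Thermodynamic formalism}\label{subsec:thermo}
For a function $g$ on $\LL$, let $Z_n(g):=\sum_{W\in\LL(n)}g(W)$. The function $\vphi$ is \emph{submultiplicative}: $\vphi(UV)\le\vphi(U)\vphi(V)$ whenever $UV\in\LL$. On a subshift, the subadditive variational principle of Cao, Feng and Huang \cite[Theorem 1.1]{CFH} reads
\begin{equation}\label{eq:vp}
\PP:=\lim_{n\to\infty}\frac1n\log Z_n(\vphi)=\sup_{\mu\in\M(\s)}\big(h_\mu(\s)+\lambda_+(\A,\mu)\big).
\end{equation}
By subadditivity,
\begin{equation}\label{eq:inf}
h_\mu(\s)=\inf_n\frac1n\sum_{W\in\LL(n)}-\mu([W])\log\mu([W]),\qquad
\lambda_+(\A,\mu)=\inf_n\frac1n\int\log\|\A^n\|\,d\mu.
\end{equation}
Both functions of $\mu$ are therefore upper semi-continuous, and both are affine. Hence the equilibrium states form a nonempty compact face of $\M(\s)$, whose extreme points are ergodic. Distinct ergodic measures are mutually singular. So, by the Krein--Milman theorem, \emph{either the equilibrium state is unique or there are two mutually singular ones}.

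\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

Let $\A$ be as in Theorem \ref{thm:B}. A \emph{connection} of length $\ell\ge1$ from $x$ to $y$ is a point $z\in\Wloc^u(x)$ with $\s^\ell z\in\Wloc^s(y)$. Its \emph{transition matrix} is
\[
M:=H^s_{\s^\ell z,y}\,\A^\ell(z)\,H^u_{x,z}.
\]
The point $z$ consists of the past of $x$, the word $K=z_0\cdots z_{\ell-1}$, and the future of $y$. If $x$ and $y$ vary without changing $x_0$ and $y_0$, the same word $K$ still defines a connection, and $M$ varies continuously.

\begin{lem}\label{lem:key}
For any $x,y\in\Sig$ and any lines $E,F\in\RP$, some connection from $x$ to $y$ has $ME\ne F$.
\end{lem}

\begin{proof}
Suppose that $ME=F$ for every connection. Let $\Omega$ be the set of points $w$ such that
\[
\s^{-m}w\in\Wloc^u(x)\quad\text{and}\quad\s^nw\in\Wloc^s(y)\qquad\text{for some }m,n\ge1.
\]
By transitivity, every word can be preceded by a path from $x_0$ and followed by a path to $y_0$. Thus $\Omega$ is dense, even if we require $n\ge2$.

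For such $w,m,n$, the point $\s^{-m}w$ is a connection of length $m+n$, and the equation $ME=F$ becomes
\begin{equation}\label{eq:L}
\A^m(\s^{-m}w)\,H^u_{x,\s^{-m}w}\,E\;=\;\A^n(w)^{-1}\,H^s_{y,\s^nw}\,F.
\end{equation}
The left side does not involve $n$ and the right side does not involve $m$. So both equal a line $L(w)$ that depends only on $w$.

Points of $\Omega$ in one local unstable set admit the same $m$, so the left side of \eqref{eq:L} and \eqref{eq:u} show that $L$ is $H^u$-invariant on $\Omega$. Likewise, the right side and \eqref{eq:s} show that $L$ is $H^s$-invariant on $\Omega$. If $w,w'\in\Omega$ and $w_0=w'_0$, then $[w,w']\in\Omega$, and therefore
\begin{equation}\label{eq:bracket}
L(w')=H^s_{[w,w'],w'}\,H^u_{w,[w,w']}\,L(w).
\end{equation}
Fix one $w\in\Omega$ in each cylinder of length one. The right side of \eqref{eq:bracket} is a continuous function of $w'$ on that whole cylinder, so $L$ extends continuously to $\Sig$. By density, \eqref{eq:bracket} then holds for all $w,w'\in\Sig$ with $w_0=w_0'$. Taking $w'\in\Wloc^s(w)$ or $w'\in\Wloc^u(w)$ shows that $L$ is $H^{s/u}$-invariant.

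Finally, if $n\ge2$, then $\s w\in\Omega$ with the integers $m+1$ and $n-1$, and \eqref{eq:L} gives $L(\s w)=\A(w)L(w)$. By density this holds everywhere, which contradicts irreducibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Consider the compact space of quadruples $(x,y,u,v)$, where $x,y\in\Sig$ and $u,v\in\R^2$ are unit vectors. Let $G_k$ be the set of quadruples for which some connection from $x$ to $y$ of length at most $k$ satisfies
\begin{equation}\label{eq:angle}
|\langle Mu,v\rangle|>1/k.
\end{equation}
These sets are open and increase with $k$. They cover the space, by Lemma \ref{lem:key} with $E=\R u$ and $F=v^\perp$; here we use that $v^\perp$ is a line. Hence some $G_k$ is the whole space.

Given $I\in\LL(m)$ and $J\in\LL(n)$, pick $p\in[I]$ and $y\in[J]$ such that $B_1:=\A^m(p)$ and $B_2:=\A^n(y)$ have norms $\vphi(I)$ and $\vphi(J)$. Pick unit vectors with $B_1u'=\vphi(I)u$ and $B_2^{\top}v'=\vphi(J)v$. Let $z$ be a connection from $x:=\s^mp$ to $y$ of length $\ell\le k$ satisfying \eqref{eq:angle}. Then
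\[
\|B_2MB_1\|\ge|\langle MB_1u',B_2^\top v'\rangle|\ge\vphi(I)\vphi(J)/k.
\]
The point $w:=\s^{-m}z$ lies in $[IKJ]$, where $K=z_0\cdots z_{\ell-1}$. By \eqref{eq:s} and \eqref{eq:u},
\[
B_2MB_1=H^s_{\s^{\ell+n}z,\s^ny}\,\A^{m+\ell+n}(w)\,H^u_{p,w},
\]
and this matrix has norm at most $\Gamma^2\vphi(IKJ)$. Thus \eqref{eq:qm} holds with $c=1/(k\Gamma^2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

Let $c,k$ be as in \eqref{eq:qm}, and set
\[
R:=1+Z_1(\vphi)+\dots+Z_{2k}(\vphi),\qquad \delta:=\frac{c^2e^{-2k-2}}{kR}.
\]
Fix $I\in\LL(m)$. We penalize the occurrences of $I$ and estimate in two ways how often $I$ still occurs. Let $f(W)$ be the number of positions at which $I$ occurs in the word $W$, and put
\[
\psi(W):=\vphi(W)\,e^{-f(W)/m}.
\]
Then $\psi\le\vphi$, and $\psi$ is submultiplicative because $f(UV)\ge f(U)+f(V)$. Since connecting words vary in length, we use the sums $S_n(g):=Z_n(g)+\dots+Z_{n+2k}(g)$. Submultiplicativity gives
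\begin{equation}\label{eq:SZ}
Z_n(g)\le S_n(g)\le R\,Z_n(g)\qquad\text{for }g\in\{\vphi,\psi\}.
\end{equation}
The mean number of occurrences of $I$ under the penalized weights is
\[
\bar f_n:=S_n(f\psi)/S_n(\psi).
\]

\begin{lem}\label{lem:lower}
For $n\ge m+2$ we have $\bar f_n\ge(n-m-1)\,\delta\,\vphi(I)/Z_m(\vphi)$.
\end{lem}

\begin{proof}
For each pair $U,V\in\LL$ with $|U|+|V|=n-m$, apply \eqref{eq:qm} twice to choose an admissible word $W=UKIK'V$ with $1\le|K|,|K'|\le k$ and $\vphi(W)\ge c^2\vphi(U)\vphi(I)\vphi(V)$. Its length is between $n$ and $n+2k$. At most $2m+2k$ occurrences of $I$ in $W$ meet the block $KIK'$, and the others lie in $U$ or in $V$. Hence
\[
\psi(W)\ge c^2e^{-2k-2}\,\vphi(I)\,\psi(U)\psi(V).
\]
A given $W$ arises from at most $kf(W)$ pairs. Indeed, the position of the inserted copy of $I$ and the length of $K$ determine $|U|$, and hence $U$ and $V$. Summing over all pairs, we get
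\[
k\,S_n(f\psi)\ge c^2e^{-2k-2}\,\vphi(I)\sum_{j=1}^{n-m-1}Z_j(\psi)\,Z_{n-m-j}(\psi).
\]
Each term of the last sum is at least $S_n(\psi)/(R\,Z_m(\vphi))$, because \eqref{eq:SZ} and submultiplicativity give $S_n(\psi)\le R\,Z_j(\psi)Z_m(\vphi)Z_{n-m-j}(\psi)$.
\end{proof}

\begin{lem}\label{lem:upper}
Every equilibrium state $\mu$ satisfies $\limsup_{n\to\infty}\bar f_n/n\le\mu([I])$.
\end{lem}

\begin{proof}
Jensen's inequality for the exponential, the identity $e^{f/m}\psi=\vphi$, and \eqref{eq:SZ} give
\[
e^{\bar f_n/m}\le\frac{S_n(e^{f/m}\psi)}{S_n(\psi)}\le\frac{R\,Z_n(\vphi)}{Z_n(\psi)}.
\]
Now sum over the words $W\in\LL(n)$ with $\mu([W])>0$. By invariance, $\sum_W\mu([W])f(W)\le n\mu([I])$. Jensen's inequality for the logarithm and \eqref{eq:inf} give
\[
\log Z_n(\psi)\ge\sum_W\mu([W])\log\frac{\psi(W)}{\mu([W])}
\ge n\big(h_\mu(\s)+\lambda_+(\A,\mu)\big)-\frac nm\,\mu([I]).
\]
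Since $h_\mu(\s)+\lambda_+(\A,\mu)=\PP$, the two displays yield
\[
\frac{\bar f_n}{n}\le\mu([I])+m\Big(\frac{\log\big(R\,Z_n(\vphi)\big)}{n}-\PP\Big).
\]
The last term tends to zero by \eqref{eq:vp}.
\end{proof}

Lemmas \ref{lem:lower} and \ref{lem:upper} together give $\mu([I])\ge\delta\,\vphi(I)/Z_m(\vphi)$. As $\delta$ depends on neither $I$ nor $\mu$, this proves Theorem \ref{thm:C}.\qed

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

By Theorem \ref{thm:B}, the cocycle $\A$ is quasi-multiplicative. Let $\delta$ be given by Theorem \ref{thm:C}. By Subsection \ref{subsec:thermo}, it suffices to rule out two mutually singular equilibrium states $\mu$ and $\nu$.

For such a pair there is a set $X$, depending on finitely many coordinates, with $\mu(X)+\nu(\Sig\setminus X)<\delta$. After shifting, we may assume that $X$ is a union of cylinders $[I]$ with $I\in\LL(m)$. Apply Theorem \ref{thm:C} to $\mu$ on these cylinders and to $\nu$ on the remaining ones:
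\[
\mu(X)+\nu(\Sig\setminus X)\ge\sum_{I\in\LL(m)}\delta\,\frac{\vphi(I)}{Z_m(\vphi)}=\delta.
\]
This contradiction proves the theorem.\qed

\section{The continuity assumption on the holonomies}\label{sec:example}

We construct a Lipschitz cocycle whose limits \eqref{eq:canonical} exist and satisfy $\|H^{s/u}_{x,y}-\id\|\le C\,d(x,y)$ on local stable and unstable sets. It has no line bundle invariant under $\A$ and $H^{s/u}$, yet it has two ergodic equilibrium states. So continuity in the pair $(x,y)$ cannot be dropped from the statement. This issue does not arise when the limits \eqref{eq:canonical} are uniform, as they are for locally constant and fiber-bunched cocycles and as is required in \cite[Definition 2.3]{Butler}.

On the full shift $\{1,2\}^\Z$, let
\[
D_1=\begin{pmatrix}\theta&0\\0&1\end{pmatrix},\quad
D_2=\begin{pmatrix}1&0\\0&\theta\end{pmatrix},\quad
N_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
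N_2=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Put $r(x):=\inf\{i\ge1: x_{-i}\ne x_0\}$, with $\theta^\infty=0$, and define the Lipschitz maps
\[
\CC(x):=\id+\theta^{r(x)}N_{x_0},\qquad \A(x):=\CC(\s x)\,D_{x_0}\,\CC(x)^{-1}.
\]
Since $D_aN_a=\theta N_aD_a$, we have $\A(x)=D_a$ whenever $x_0=x_1=a$.

The matrix $\A(x)$ depends only on the $x_i$ with $i\le1$, so $H^u=\id$ on local unstable sets. Now let $y\in\Wloc^s(x)$. If $(x_i)_{i\ge0}$ is constant, then $H^s_{x,y}=\id$. Otherwise $\CC(\s^nx)=\CC(\s^ny)$ for large $n$, so $H^s_{x,y}=\CC(y)\CC(x)^{-1}$. The Lipschitz estimate holds in both cases. The limits on global stable and unstable sets then exist by the cocycle identity.

Suppose that $L$ is invariant under $\A$ and $H^{s/u}$. Then $\CC^{-1}L$ is constant on local unstable sets, and on local stable sets with nonconstant future. Hence $\CC(x)^{-1}L(x)=E_{x_0}$ for two lines $E_1,E_2$. Invariance under $\A$ gives $D_aE_a=E_b$ for all $a,b$, so $E_1=E_2=:E$. On the local stable set of the constant sequence $a$, the bundle $L$ itself is constant. Comparing points there with $r=1$ and $r=\infty$ gives $(\id+\theta N_a)E=E$. This is impossible, because $N_1$ and $N_2$ have no common invariant line.

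Finally, $\A$ has the same equilibrium states as the conjugate cocycle $x\mapsto D_{x_0}$. For the latter, $\vphi(W)=\max(\theta^{n_1},\theta^{n_2})$, where $n_a$ counts the letter $a$ in $W$. Thus $Z_n(\vphi)\le2(1+\theta)^n$ and $\PP\le\log(1+\theta)$. The Bernoulli measures with weights $(\theta,1)/(1+\theta)$ and $(1,\theta)/(1+\theta)$ both satisfy $h_\mu(\s)+\lambda_+(\A,\mu)=\log(1+\theta)$, so both are equilibrium states.

\begin{thebibliography}{CFH08}

\bibitem[BG19]{BG}
J.~Bochi and E.~Garibaldi, \emph{Extremal norms for fiber-bunched cocycles}, J. \'Ec. polytech. Math. \textbf{6} (2019), 947--1004.

\bibitem[Bow74]{Bowen}
R.~Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory \textbf{8} (1974), 193--202.

\bibitem[But19]{Butler}
C.~Butler, \emph{Continuity of Lyapunov exponents in all H\"older topologies for irreducible cocycles}, arXiv:1909.08767.

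\bibitem[BP21]{BP}
C.~Butler and K.~Park, \emph{Thermodynamic formalism of $\gltwo$-cocycles with canonical holonomies}, Discrete Contin. Dyn. Syst. \textbf{41} (2021), 2141--2166. Numbering follows arXiv:1909.11548.

\bibitem[CFH08]{CFH}
Y.-L.~Cao, D.-J.~Feng, and W.~Huang, \emph{The thermodynamic formalism for sub-additive potentials}, Discrete Contin. Dyn. Syst. \textbf{20} (2008), 639--657.

\bibitem[Fen09]{Feng09}
D.-J.~Feng, \emph{Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices}, Israel J. Math. \textbf{170} (2009), 355--394.

\bibitem[Fen11]{Feng11}
D.-J.~Feng, \emph{Equilibrium states for factor maps between subshifts}, Adv. Math. \textbf{226} (2011), 2470--2502.

\bibitem[FK11]{FK}
D.-J.~Feng and A.~K\"aenm\"aki, \emph{Equilibrium states of the pressure function for products of matrices}, Discrete Contin. Dyn. Syst. \textbf{30} (2011), 699--708.

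\bibitem[KS10]{KS}
B.~Kalinin and V.~Sadovskaya, \emph{Linear cocycles over hyperbolic systems and criteria of conformality}, J. Mod. Dyn. \textbf{4} (2010), 419--441.

\bibitem[Kes63]{Kesten}
H.~Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. \textbf{4} (1963), 960--969.

\bibitem[Par20]{Park}
K.~Park, \emph{Quasi-multiplicativity of typical cocycles}, Comm. Math. Phys. \textbf{376} (2020), 1957--2004.

\bibitem[Pav17]{Pavlov}
R.~Pavlov, \emph{On non-uniform specification and uniqueness of the equilibrium state in expansive systems}, arXiv:1702.02870.

\bibitem[Wal82]{Walters}
P.~Walters, \emph{An introduction to ergodic theory}, Graduate Texts in Mathematics, vol.~79, Springer, 1982.

\end{thebibliography}
\end{document}
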